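\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{assumption}{Assumption}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\nn}[1]{|\!|\!|#1|\!|\!|}

\title{Fractional interacting particle system: a short proof of the central limit theorem for the drift, with the optimal rate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Amorino, Nourdin and Shevchenko proved that the Skorohod least squares statistic for the drift of $N$ interacting particles driven by fractional Brownian motion is consistent and asymptotically normal. They also showed that its normalized numerator is within Wasserstein distance $O(N^{-1/8})$ of a Gaussian vector. We give a short proof of this theorem under the same hypotheses. One pathwise Gr\"onwall argument controls the particles together with their Malliavin gradients. The $L^2$ bound for the divergence then shows that the numerator stays at bounded distance from a sum of i.i.d.\ vectors. The proof yields the optimal rate $N^{-1/2}$ for every Hurst index $H\ge 1/2$.
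\end{abstract}

\tableofcontents

\section{Introduction}

Mean-field particle systems describe large populations in which each individual reacts to the distribution of all the others. Driving them by fractional Brownian motion (fBm) adds memory to the model, but it removes the martingale structure on which drift estimation rests in the Brownian case \cite{Kas,AHPP}. We consider the system
\begin{equation}\label{eq: model}
X^i_t=X^i_0+\int_0^t\langle\theta^0,b(X^i_r,\mu^N_r)\rangle\,dr+\sigma B^i_t,
\qquad \mu^N_t:=\frac1N\sum_{k=1}^N\delta_{X^k_t},
\end{equation}
for $1\le i\le N$ and $t\in[0,T]$. Here $b:\R\times\mathcal P_2(\R)\to\R^p$ and $\sigma>0$ are known, while $\theta^0\in\R^p$ is to be estimated. The $B^i$ are independent fBms of Hurst index $H$, and the $X^i_0$ are i.i.d.\ with law $\mu_0$ and independent of the noise. The horizon $T$ is fixed and $N\to\infty$. Following Sznitman \cite{Szn}, one compares \eqref{eq: model} with the i.i.d.\ McKean--Vlasov particles built from the same data,
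\begin{equation}\label{eq: McK}
\bar X^i_t=X^i_0+\int_0^t\langle\theta^0,b(\bar X^i_r,\bar\mu_r)\rangle\,dr+\sigma B^i_t,
\qquad \bar\mu_t:=\mathcal L(\bar X^i_t).
\end{equation}

Least squares statistics involving a Skorohod integral were studied by Hu and Nualart \cite{HN} for one long trajectory, and by Marie \cite{Mar} for independent copies. Amorino, Nourdin and Shevchenko \cite{ANS} treated the interacting model \eqref{eq: model}. Their main result (Theorems 3.1, 3.5 and 3.6 there) is that this statistic is consistent for $H\ge1/2$ and asymptotically normal for $H>1/2$, with the rate $N^{-1/8}$ in Wasserstein distance for its numerator.

Their proof has several stages. Propagation of chaos is first established for the positions, by means of \cite{FG}. The diagonal and off-diagonal Malliavin derivatives of the interacting system are then bounded, and propagation of chaos is extended to them and to functions of the particles. Finally, the second moments of the interacting and independent numerators, and their mixed moment, are each expanded by the Skorohod isometry and compared term by term. Consistency has a separate proof.

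For Brownian noise, the convergence of Malliavin derivatives of particle systems is studied by dos Reis and Wilde \cite{dRW} and, with rates along certain directions, by Zhao \cite{Zhao}. For fractional noise, Amorino, Puel and Shevchenko \cite{APS} analyze different estimators, based on discrete observations, and prove almost sure propagation of chaos for the positions. We know of no proof of the main result of \cite{ANS} other than the original one.

Our proof keeps the coupling \eqref{eq: model}--\eqref{eq: McK} and the idea, taken from \cite{ANS}, of comparing Malliavin derivatives. It has two steps.
\begin{enumerate}
\item We measure $X^i_t-\bar X^i_t$ by its absolute value plus the Euclidean norm of its whole Malliavin gradient. One Gr\"onwall inequality closes in this norm. Its source terms involve only the independent particles, whose gradients are explicit and mutually orthogonal. No preliminary estimate, uniform in $N$, is needed for the interacting system.
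\item We apply the $L^2$ bound for the divergence once, to the difference of the two numerators viewed as a single integral against $(B^1,\dots,B^N)$. The same bound is applied one particle at a time in the consistency proof of \cite{ANS}, which loses a factor $\sqrt N$. Applied to the whole sum, it replaces the three moment expansions.
\end{enumerate}
The bound of \cite{FG} is replaced by the variance of an empirical distribution function, and the rate improves to $N^{-1/2}$.

Section \ref{s: ass} gives the assumptions and the propagation of chaos estimate, Section \ref{s: main} the main results, and Section \ref{s: concl} some comments. Standard tools are recalled in Section \ref{s: prel}. The whole proof of the main theorem consists of Sections \ref{s: proof poc} and \ref{s: proof clt} and the two short lemmas proved in Section \ref{s: aux}. Corollaries \ref{cor: deriv} and \ref{cor: comp} are complements and play no part in it.

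\subsection*{Notation}
Constants $c$, and those implicit in $O(\cdot)$, are deterministic and depend only on $b,\theta^0,\sigma,H,T,\mu_0$. We write $c_q$ if they also depend on an exponent $q$. Elements of $\R^p$ are columns, and $\|\cdot\|$ is the Euclidean norm of a vector or the Frobenius norm of a matrix. The set $\mathcal P_2(\R)$ consists of the laws with a finite second moment, and $W_l$ is the Wasserstein distance of order $l$. The Malliavin derivative with respect to $B^j$ is $D^j$. For a random variable or vector $F$ we put
\[
D_sF:=(D^1_sF,\dots,D^N_sF),\qquad \nn{F}:=\|F\|+\sup_{s\in[0,T]}\|D_sF\|.
\]
Thus $\nn{F}$ is itself a random variable. For $H>1/2$ we set $\phi(s,t):=H(2H-1)|t-s|^{2H-2}$. Results of \cite{ANS} are numbered as in its arXiv version.

\section{Estimators and assumptions}\label{s: ass}

We use the abbreviations
\[
u^i_t:=b(X^i_t,\mu^N_t),\quad \bar u^i_t:=b(\bar X^i_t,\bar\mu_t),\quad
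g^i_t:=\partial_xb(X^i_t,\mu^N_t),\quad \bar g^i_t:=\partial_xb(\bar X^i_t,\bar\mu_t).
\]
For $H\ge1/2$, with stochastic integrals in the Skorohod sense, let
\[
Z^N:=\sigma\sum_{i=1}^N\int_0^Tu^i_t\,dB^i_t,\qquad
\bar Z^N:=\sigma\sum_{i=1}^N\int_0^T\bar u^i_t\,dB^i_t,\qquad
\Psi_N:=\sum_{i=1}^N\int_0^Tu^i_t(u^i_t)^{\top}dt.
\]
The least squares statistic is
\begin{equation}\label{eq: est}
\tilde\theta_N:=\Psi_N^{-1}\sum_{i=1}^N\int_0^Tu^i_t\,dX^i_t=\theta^0+\Psi_N^{-1}Z^N.
\end{equation}
It is called the \emph{fake-stimator} in \cite{ANS}, because for $H>1/2$ it cannot be computed from the paths. Estimators are given an arbitrary value when $\Psi_N$ is singular, an event whose probability will be seen to tend to zero.

\begin{assumption}[Regularity]\label{as: reg}
The function $b$ is differentiable in $x$ and $L$-differentiable in $\mu$. The derivatives $\partial_xb(x,\mu)$ and $\partial_\mu b(x,\mu)(v)$ are continuous and bounded, and they are Lipschitz in $x$ uniformly in the other arguments.
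\end{assumption}

\begin{assumption}[Moments]\label{as: mom}
The law $\mu_0$ has finite moments of all orders.
\end{assumption}

\begin{assumption}[Identifiability]\label{as: id}
The matrix $\Psi:=\int_0^T\E[\bar u^1_t(\bar u^1_t)^{\top}]\,dt$ is invertible.
\end{assumption}

Assumption \ref{as: reg} is contained in Assumption 6($b$) of \cite{ANS}, and Assumption \ref{as: mom} is Assumption 3 there. Assumptions 4 and 5 of \cite{ANS} serve only to ensure that $\Psi$ is invertible, so we assume this directly. It means that distinct parameters in $\R^p$ give drifts $\langle\theta,b(x,\bar\mu_t)\rangle$ which differ on a set of positive $\bar\mu_t(dx)\,dt$-measure.

Assumptions \ref{as: reg} and \ref{as: mom} are in force throughout. The drift is then Lipschitz (Lemma \ref{l: lip}), so \eqref{eq: model} and \eqref{eq: McK} have unique solutions with square integrable supremum; see \cite{CDFM}. Since $b(x,\bar\mu_t)$ grows at most linearly in $x$, we have the usual pathwise bound
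\begin{equation}\label{eq: moments}
\sup_{t\le T}\big(|\bar X^1_t|+\|\bar u^1_t\|\big)\le c\Big(1+|X^1_0|+\sup_{t\le T}|B^1_t|\Big),
\end{equation}
whose right-hand side has moments of all orders.

\subsection{Propagation of chaos}

All coupling errors will be bounded in terms of one quantity, which involves only the independent particles:
\[
w_t:=\frac1{\sqrt N}+W_1(\bar\mu^N_t,\bar\mu_t),\qquad \bar\mu^N_t:=\frac1N\sum_{k=1}^N\delta_{\bar X^k_t}.
\]
It is of order $N^{-1/2}$ in every $L^q$ (Lemma \ref{l: emp}).

\begin{theorem}\label{th: poc}
Let $H\in(0,1)$. Almost surely, for all $i\le N$ and $t\le T$,
\[
\nn{X^i_t-\bar X^i_t}\le c\int_0^tw_r\,dr,\qquad
\nn{u^i_t-\bar u^i_t}\le c\Big(w_t+\int_0^tw_r\,dr\Big).
\]
\end{theorem}

We also recover the entrywise bounds of \cite[Theorem 2.4]{ANS}, with $N^{-q/2}$ in place of $N^{-1/2}$ on the diagonal.

\begin{corollary}\label{cor: deriv}
Let $H\in(0,1)$. For $j\ne i$ and $q\ge2$,
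\[
\sup_{s,t\le T}|D^j_sX^i_t|\le\frac cN,\qquad
\E\Big[\sup_{s,t\le T}|D^i_sX^i_t-D^i_s\bar X^i_t|^q\Big]\le\frac{c_q}{N^{q/2}}.
\]
\end{corollary}

\section{Main results}\label{s: main}

\subsection{Asymptotic properties of the fake-stimator}

Let $\Sigma^2$ be the covariance matrix of $\bar Z^1=\sigma\int_0^T\bar u^1_t\,dB^1_t$. For $H=1/2$ it equals $\sigma^2\Psi$. For $H>1/2$, the covariance formula for divergences \cite[Proposition 1.3.1]{Nua} gives the expression used in \cite{ANS}:
\begin{align*}
\Sigma^2={}&\sigma^2\int_{[0,T]^2}\E[\bar u^1_s(\bar u^1_t)^{\top}]\,\phi(s,t)\,ds\,dt\\
&+\sigma^2\int_{[0,T]^4}\E[D^1_v\bar u^1_s\,(D^1_r\bar u^1_t)^{\top}]\,\phi(t,v)\phi(s,r)\,dv\,dr\,ds\,dt.
\end{align*}

\begin{theorem}\label{th: main}
Let $H\in[1/2,1)$, and let Assumptions \ref{as: reg} and \ref{as: mom} hold.
\begin{enumerate}
\item For all $N\ge1$, $\ \E\|Z^N-\bar Z^N\|^2\le c$.
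\item For all $N\ge1$ and $l\in\{1,2\}$,
\[
W_l\Big(\mathcal L\big(Z^N/\sqrt N\big),\,\mathcal N(0,\Sigma^2)\Big)\le\frac c{\sqrt N}.
\]
\item If Assumption \ref{as: id} also holds, then, as $N\to\infty$,
\[
\tilde\theta_N\xrightarrow{\P}\theta^0,\qquad
\sqrt N(\tilde\theta_N-\theta^0)\xrightarrow{\mathcal L}\mathcal N(0,\Psi^{-1}\Sigma^2\Psi^{-1}).
\]
\end{enumerate}
\end{theorem}

Point 2 contains Theorem 3.5 of \cite{ANS}, and Point 3 contains Theorems 3.1 and 3.6. The limit covariance is written there as $\Psi^{-2}\Sigma^2$, which has to be read as above when the two matrices do not commute.

\begin{remark}
The rate in Point 2 cannot be improved. Take $p=1$, $b(x,\mu)=x$, $\theta^0=0$, $\mu_0=\delta_0$ and $\sigma=T=1$. Then $Z^N=\frac12\sum_k((B^k_1)^2-1)$, and
\[
\E\, e^{\mathrm iZ^N/\sqrt N}=\Big(1-\frac{\mathrm i}{\sqrt N}\Big)^{-N/2}e^{-\mathrm i\sqrt N/2}
=\exp\Big(-\frac14-\frac{\mathrm i}{6\sqrt N}+O(N^{-1})\Big).
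\]
Testing against the $1$-Lipschitz function $\sin$ shows that the $W_1$ distance is at least of order $N^{-1/2}$.
\end{remark}

\subsection{Alternative estimators}

For $H>1/2$, two computable substitutes for $\tilde\theta_N$ are proposed in \cite{ANS}; the second goes back to \cite{Mar} for independent particles. Let $S_N:=\sum_i\int_0^Tu^i_t\circ dX^i_t$, where the integrals are Young integrals, and put
\[
J^i_{s,t}(\theta):=\exp\Big(\int_s^t\langle\theta,g^i_r\rangle\,dr\Big),\qquad
G_N(\theta):=\sigma^2\sum_{i=1}^N\int_0^T\!\!\int_0^tg^i_t\,J^i_{s,t}(\theta)\,\phi(s,t)\,ds\,dt.
\]
Let $\varepsilon\Delta^i_t$ be the change in $X^i_t$ when $X^i_0$ is increased by $\varepsilon>0$, the noise and the other initial values being unchanged. Define $G_{N,\varepsilon}$ as $G_N(\theta)$ with $\Delta^i_t/(\Delta^i_s\vee1)$ in place of $J^i_{s,t}(\theta)$. The ratio estimator and the fixed-point estimator are defined by
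\[
\hat\theta_{N,\varepsilon}:=\Psi_N^{-1}(S_N-G_{N,\varepsilon}),\qquad
\Psi_N\hat\theta^{(fp)}_N+G_N(\hat\theta^{(fp)}_N)=S_N.
\]

\begin{corollary}\label{cor: comp}
Let $H\in(1/2,1)$, and let Assumptions \ref{as: reg}--\ref{as: id} hold.
\begin{enumerate}
\item Suppose that $\langle\theta^0,\partial_xb\rangle\ge0$. If $\varepsilon=o(1)$, then $\hat\theta_{N,\varepsilon}$ is consistent. If $\varepsilon=o(N^{-1/2})$, it satisfies the same central limit theorem as $\tilde\theta_N$.
\item Suppose that $p=1$ and $\partial_xb\le0$. Then $\hat\theta^{(fp)}_N$ exists and is unique whenever $\Psi_N>0$. It is consistent, and $\sqrt N(\hat\theta^{(fp)}_N-\theta^0)\xrightarrow{\mathcal L}\mathcal N(0,\Sigma^2/(\Psi+V)^2)$, where
\[
V:=\sigma^2\int_0^T\!\!\int_0^t\E\Big[\bar g^1_t\Big(\int_s^t\bar g^1_r\,dr\Big)\exp\Big(\theta^0\int_s^t\bar g^1_r\,dr\Big)\Big]\phi(s,t)\,ds\,dt\ge0.
\]
\end{enumerate}
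\end{corollary}

\begin{remark}
These are corrected forms of Theorems 3.8 and 3.9 of \cite{ANS}. In Point 1, the sign condition replaces the hypothesis $|\partial_xb_m|\ge M>0$, which is not sufficient. Indeed, for $b(x,\mu)=-x$ and $\theta^0>0$ the truncated ratio equals $e^{-\theta^0t}$, whereas $J^i_{s,t}(\theta^0)=e^{-\theta^0(t-s)}$, so \eqref{eq: SN} below gives a bias that does not vanish. In Point 2, the correction $G_N$ carries the factor $\sigma^2$ rather than $\sigma$, and $V$ is added to $\Psi$ rather than subtracted; see \eqref{eq: mvt}. No bound on $T$ and no lower bound on $|b|$ is needed.
\end{remark}

\section{Conclusion and future perspectives}\label{s: concl}

Theorem \ref{th: main} says that the interaction changes the numerator by $O(1)$ in $L^2$, while its fluctuations are of order $\sqrt N$. The choice of $W_1$ in the definition of $w_t$ matters only for the rate. If one uses instead that $b$ and $\partial_xb$ are $W_2$-Lipschitz, as assumed in \cite{ANS}, together with the bound $\E W_2^2(\bar\mu^N_t,\bar\mu_t)\le cN^{-1/2}$ of \cite{FG}, the same two steps give $N^{-1/4}$ without Lemmas \ref{l: lip} and \ref{l: emp}. The restriction $H\ge1/2$ comes only from \eqref{eq: embed} below. Rougher noise would require a norm that also measures time increments, and we do not treat it here.

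\section{Preliminaries}\label{s: prel}

\subsection{Differentiability of functions of probability measures}

A function $f$ on $\mathcal P_2(\R)$ is $L$-differentiable if $\xi\mapsto f(\mathcal L(\xi))$ is Fr\'echet differentiable on $L^2$ of an atomless probability space. Its gradient at $\xi$ is written $\partial_\mu f(\mathcal L(\xi))(\xi)$. If this gradient is continuous and $\mu=\frac1N\sum_k\delta_{x_k}$, then
\begin{equation}\label{eq: proj}
\partial_{x_k}\big[f(\mu)\big]=\frac1N\,\partial_\mu f(\mu)(x_k);
\end{equation}
see \cite[Proposition 5.35]{CD}. In particular, the drift of \eqref{eq: model} is a $C^1$ vector field on $\R^N$ with bounded gradient.

\subsection{Malliavin calculus for fractional Brownian motion}

Let $\mathcal H$ be the Hilbert space of a scalar fBm on $[0,T]$, so that $(B^1,\dots,B^N)$ defines an isonormal process over $\mathcal H^N$. The initial values are treated as frozen parameters. The divergence of $v=(v^1,\dots,v^N)$ is $\delta(v)=\sum_i\int_0^Tv^i_t\,dB^i_t$.

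\paragraph{Derivatives.} Let $H\in(0,1)$. Each of \eqref{eq: model} and \eqref{eq: McK} is an equation in $\R^N$ with additive noise, whose drift is $C^1$ in space with gradient bounded by some $L$. Such an equation can be differentiated term by term. Indeed, its Picard iterates converge in $L^2$, and by induction their derivatives have norm at most $\sigma\sqrt NT^He^{Lt}$, so the limit belongs to $\mathbb D^{1,2}$ \cite[Lemma 1.2.3]{Nua}. With $h^{ik}_t:=\partial_\mu b(X^i_t,\mu^N_t)(X^k_t)$, the chain rule and \eqref{eq: proj} give
\begin{align}
D^j_sX^i_t&=\sigma1_{\{i=j,\,s\le t\}}+\int_0^t\langle\theta^0,D^j_su^i_r\rangle\,dr,
& D_su^i_t&=g^i_tD_sX^i_t+\frac1N\sum_{k=1}^Nh^{ik}_tD_sX^k_t,\label{eq: DX}\\
D^j_s\bar X^i_t&=\sigma1_{\{i=j,\,s\le t\}}+\int_0^t\langle\theta^0,D^j_s\bar u^i_r\rangle\,dr,
& D_s\bar u^i_t&=\bar g^i_tD_s\bar X^i_t.\label{eq: DXbar}
\end{align}
We use the versions obtained by solving these linear equations for each $s$. They vanish for $s>t$ and are continuous on $\{s\le t\}$. The solution of \eqref{eq: DXbar} is explicit and bounded by $c$:
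\begin{equation}\label{eq: explicit}
D^j_s\bar X^i_t=\sigma1_{\{i=j,\,s\le t\}}\exp\Big(\int_s^t\langle\theta^0,\bar g^i_r\rangle\,dr\Big).
\end{equation}

\paragraph{Divergences.} For $q\ge2$ and $v\in\mathbb D^{1,q}(\mathcal H^N)$, the divergence $\delta(v)$ exists, is centered, and satisfies
\begin{equation}\label{eq: Meyer}
\E|\delta(v)|^q\le C_q\Big(\E\|v\|^q_{\mathcal H^N}+\E\|Dv\|^q_{\mathcal H^N\otimes\mathcal H^N}\Big),\qquad C_2=1;
\end{equation}
see \cite[Propositions 1.3.1 and 1.5.4]{Nua}. We need $q>2$ only when $N=1$. For $H\ge1/2$,
\begin{equation}\label{eq: embed}
\|f\|^2_{\mathcal H}\le\kappa\|f\|^2_{L^2([0,T])},\qquad\kappa:=2HT^{2H-1}.
\end{equation}
This is an equality if $H=1/2$. Otherwise it follows from $\|f\|_{\mathcal H}^2=\iint f_sf_t\,\phi(s,t)\,ds\,dt$, since $2f_sf_t\le f_s^2+f_t^2$ and $\int_0^T\phi(s,t)\,dt\le\kappa$. The same inequality holds between $\mathcal H\otimes\mathcal H$ and $L^2([0,T]^2)$, with constant $\kappa^2$. Now let $v^1,\dots,v^N$ be $\R^p$-valued processes with components in $L^2([0,T];\mathbb D^{1,2})$. Applying \eqref{eq: Meyer} with $q=2$ to each of the $p$ components, we obtain
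\begin{equation}\label{eq: div}
\E\Big\|\sum_{i=1}^N\int_0^Tv^i_t\,dB^i_t\Big\|^2\le(\kappa+\kappa^2T)\sum_{i=1}^N\int_0^T\E\nn{v^i_t}^2\,dt.
\end{equation}

\subsection{Technical results}

The following two lemmas are proved in Section \ref{s: aux}. The second is classical; see \cite{dBGM,BL}.

\begin{lemma}\label{l: lip}
For all $x,y\in\R$ and $\mu,\nu\in\mathcal P_2(\R)$,
\[
\|b(x,\mu)-b(y,\nu)\|+\|\partial_xb(x,\mu)-\partial_xb(y,\nu)\|\le c\big(|x-y|+W_1(\mu,\nu)\big).
\]
\end{lemma}

\begin{lemma}\label{l: emp}
For every $q\ge2$, $\ \sup_{t\le T}\|w_t\|_{L^q}\le c_qN^{-1/2}$.
\end{lemma}

As in \cite{ANS}, the rate also requires a Berry--Esseen bound for i.i.d.\ vectors. We use \cite[Theorem 1]{Bon}: if $\zeta_1,\zeta_2,\dots$ are i.i.d.\ centered vectors in $\R^p$ with covariance $\Gamma$ and $\E\|\zeta_1\|^4<\infty$, then
\begin{equation}\label{eq: BE}
W_2\Big(\mathcal L\Big(\frac1{\sqrt N}\sum_{i=1}^N\zeta_i\Big),\,\mathcal N(0,\Gamma)\Big)\le\frac C{\sqrt N},
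\end{equation}
where $C$ depends only on the law of $\zeta_1$. The result is stated there for $\Gamma=\mathrm{Id}$. The general case follows by a linear change of variables on the range of $\Gamma$, which contains $\zeta_1$ almost surely.

\section{Proof of the main results}

\subsection{About the propagation of chaos: proofs}

\subsubsection{Proof of Theorem \ref{th: poc}}\label{s: proof poc}
\begin{proof}
Put $Y^i_t:=X^i_t-\bar X^i_t$ and $\rho_t:=\max_{i\le N}\nn{Y^i_t}$, which is a continuous function of $t$. Pairing $X^k_t$ with $\bar X^k_t$ shows that $W_1(\mu^N_t,\bar\mu^N_t)\le\rho_t$. Hence $W_1(\mu^N_t,\bar\mu_t)\le\rho_t+w_t$, and Lemma \ref{l: lip} gives
\begin{equation}\label{eq: values}
\|u^i_t-\bar u^i_t\|+\|g^i_t-\bar g^i_t\|\le c(\rho_t+w_t).
\end{equation}
Substituting $X^k=Y^k+\bar X^k$ in the chain rule of \eqref{eq: DX} and subtracting that of \eqref{eq: DXbar}, we get
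\[
D_s(u^i_t-\bar u^i_t)=g^i_tD_sY^i_t+\frac1N\sum_{k=1}^Nh^{ik}_tD_sY^k_t
+(g^i_t-\bar g^i_t)D_s\bar X^i_t+\frac1N\sum_{k=1}^Nh^{ik}_tD_s\bar X^k_t.
\]
The first two terms have norm at most $c\rho_t$, because $g$ and $h$ are bounded. The third has norm at most $c(\rho_t+w_t)$, by \eqref{eq: values} and \eqref{eq: explicit}. In the last term, \eqref{eq: explicit} shows that the $k$-th summand contributes only to the $k$-th column. This term thus has $N$ columns of norm at most $c/N$, so its norm is at most $c/\sqrt N\le cw_t$. Together with \eqref{eq: values}, this proves
\begin{equation}\label{eq: static}
\nn{u^i_t-\bar u^i_t}\le c(\rho_t+w_t).
\end{equation}
The noise cancels in $Y^i$ and in its derivatives:
\[
Y^i_t=\int_0^t\langle\theta^0,u^i_r-\bar u^i_r\rangle\,dr,\qquad
D^j_sY^i_t=\int_0^t\langle\theta^0,D^j_s(u^i_r-\bar u^i_r)\rangle\,dr.
\]
Therefore $\rho_t\le c\int_0^t(\rho_r+w_r)\,dr$, and Gr\"onwall's lemma yields $\rho_t\le c\int_0^tw_r\,dr$. Inserting this in \eqref{eq: static} gives the second bound.
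\end{proof}

\subsubsection{Proof of Corollary \ref{cor: deriv}}
\begin{proof}
The second bound is immediate from Theorem \ref{th: poc} and Lemma \ref{l: emp}. For the first we sum over the particles, as in \cite{ANS}. For $s\le t$, \eqref{eq: DX} gives
\[
\sum_k|D^j_sX^k_t|\le\sigma+c\int_s^t\sum_k|D^j_sX^k_r|\,dr,
\]
so this sum is at most $c$. Hence $D^j_su^i_t=g^i_tD^j_sX^i_t+O(1/N)$, and variation of constants in \eqref{eq: DX} gives
\begin{equation}\label{eq: approx}
D^j_sX^i_t=\sigma1_{\{i=j\}}J^i_{s,t}(\theta^0)+O(1/N).
\end{equation}
Taking $j\neq i$ finishes the proof.
\end{proof}

\subsection{About the fake-stimator: proof of Theorem \ref{th: main}}\label{s: proof clt}
\begin{proof}
\emph{Point 1.} By Theorem \ref{th: poc} and Lemma \ref{l: emp} with $q=2$,
\begin{equation}\label{eq: L2}
\E\nn{u^i_t-\bar u^i_t}^2\le\frac cN\qquad\text{for all }i\le N,\ t\le T.
\end{equation}
By \eqref{eq: moments}, \eqref{eq: DXbar} and \eqref{eq: explicit}, the variable $\sup_t\nn{\bar u^1_t}$ has moments of all orders. Thus $\bar Z^N$ and $Z^N$ are well defined, and \eqref{eq: div} with $v^i=\sigma(u^i-\bar u^i)$ gives $\E\|Z^N-\bar Z^N\|^2\le c$.

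\emph{Point 2.} The $i$-th summand of $\bar Z^N$ is a fixed functional of $(X^i_0,B^i)$. So the summands are i.i.d.\ and centered, with covariance $\Sigma^2$. They have a finite fourth moment, by \eqref{eq: embed} and \eqref{eq: Meyer} with $q=4$ and $N=1$. Point 1 and \eqref{eq: BE} now give
\[
W_2\big(\mathcal L(Z^N/\sqrt N),\mathcal N(0,\Sigma^2)\big)
\le\frac{\|Z^N-\bar Z^N\|_{L^2}}{\sqrt N}+W_2\big(\mathcal L(\bar Z^N/\sqrt N),\mathcal N(0,\Sigma^2)\big)\le\frac c{\sqrt N},
\]
and $W_1\le W_2$.

\emph{Point 3.} We have $\|uu^{\top}-\bar u\bar u^{\top}\|\le\|u-\bar u\|^2+2\|\bar u\|\,\|u-\bar u\|$. By \eqref{eq: L2} and the Cauchy--Schwarz inequality,
\[
\E\Big\|\frac{\Psi_N}N-\frac1N\sum_{i=1}^N\int_0^T\bar u^i_t(\bar u^i_t)^{\top}dt\Big\|\le\frac c{\sqrt N}.
\]
The law of large numbers then gives $\Psi_N/N\xrightarrow{\P}\Psi$. So, with probability tending to one, $\Psi_N$ is invertible and \eqref{eq: est} reads
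\[
\sqrt N(\tilde\theta_N-\theta^0)=\Big(\frac{\Psi_N}N\Big)^{-1}\frac{Z^N}{\sqrt N}.
\]
Point 2 and Slutsky's lemma yield the central limit theorem, which implies consistency.
\end{proof}

\subsection{About the alternative estimators: proof of Corollary \ref{cor: comp}}
\begin{proof}
By \eqref{eq: DX} and \eqref{eq: approx}, $D^i_su^i_t=\sigma g^i_tJ^i_{s,t}(\theta^0)+O(1/N)$ for $s\le t$. In particular this derivative is bounded. Since $u^i$ is H\"older continuous of some order above $1/2$, \cite[Proposition 5.2.3]{Nua} gives
\[
\int_0^Tu^i_t\circ dB^i_t=\int_0^Tu^i_t\,dB^i_t+\int_0^T\!\!\int_0^tD^i_su^i_t\,\phi(s,t)\,ds\,dt.
\]
Multiplying by $\sigma$, summing over $i$ and adding the drift part of $S_N$, we obtain
\begin{equation}\label{eq: SN}
S_N=\Psi_N\theta^0+G_N(\theta^0)+Z^N+O(1).
\end{equation}

\emph{Point 1.} Fix $i$, and let $\varepsilon y^k_t$ be the change in $X^k_t$ caused by shifting $X^i_0$, so that $y^i=\Delta^i$. By Lemma \ref{l: lip}, $\sum_k|y^k_t|\le1+c\int_0^t\sum_k|y^k_r|\,dr$, so this sum is at most $c$. Thus particle $i$ moves by $O(\varepsilon)$, and the empirical measure moves by $O(\varepsilon/N)$ in $W_1$. By Lemma \ref{l: lip} and Taylor's formula in $x$,
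\[
\frac d{dt}\Delta^i_t=\langle\theta^0,g^i_t\rangle\Delta^i_t+O(\varepsilon+1/N),\qquad \Delta^i_0=1.
\]
Hence $\Delta^i_t=J^i_{0,t}(\theta^0)+O(\varepsilon+1/N)$. The sign condition gives $1\le J^i_{0,s}(\theta^0)\le c$, and therefore
\[
\frac{\Delta^i_t}{\Delta^i_s\vee1}=J^i_{s,t}(\theta^0)+O(\varepsilon+1/N).
\]
By \eqref{eq: SN}, $\hat\theta_{N,\varepsilon}-\tilde\theta_N=(\Psi_N/N)^{-1}O(\varepsilon+1/N)$, and both claims follow from Theorem \ref{th: main}.

\emph{Point 2.} Since $g^i\le0$, we have $G_N'\ge0$ on $\R$. If $\Psi_N>0$, the map $\theta\mapsto\Psi_N\theta+G_N(\theta)$ is thus an increasing bijection of $\R$, which gives existence and uniqueness. By \eqref{eq: SN} and the mean value theorem,
\begin{equation}\label{eq: mvt}
\big(\Psi_N+G_N'(\theta^*)\big)\big(\hat\theta^{(fp)}_N-\theta^0\big)=Z^N+O(1)
\end{equation}
for some $\theta^*$ between $\theta^0$ and $\hat\theta^{(fp)}_N$. Hence $|\hat\theta^{(fp)}_N-\theta^0|\le\Psi_N^{-1}(|Z^N|+c)$, which tends to zero in probability. As $|G_N''|\le cN$ on $[\theta^0-1,\theta^0+1]$, it follows that $(G_N'(\theta^*)-G_N'(\theta^0))/N\xrightarrow{\P}0$. Replacing every $g^i$ by $\bar g^i$ changes $G_N'(\theta^0)/N$ by at most
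\[
c\max_{i\le N}\int_0^T|g^i_t-\bar g^i_t|\,dt\le c\int_0^Tw_t\,dt,
\]
by \eqref{eq: values} and Theorem \ref{th: poc}. Lemma \ref{l: emp} and the law of large numbers then give $G_N'(\theta^*)/N\xrightarrow{\P}V$. We conclude from \eqref{eq: mvt}, Theorem \ref{th: main} and Slutsky's lemma.
\end{proof}

\section{Proof of the auxiliary results}\label{s: aux}

\subsection{Proof of Lemma \ref{l: lip}}
\begin{proof}
Both $b$ and $\partial_xb$ are Lipschitz in $x$, so we may take $y=x$. Let $(\xi,\eta)$ be a coupling of $\mu$ and $\nu$, and set $\xi_\lambda:=\eta+\lambda(\xi-\eta)$. By the definition of the $L$-derivative,
\[
b(x,\mu)-b(x,\nu)=\int_0^1\E\big[\partial_\mu b(x,\mathcal L(\xi_\lambda))(\xi_\lambda)\,(\xi-\eta)\big]\,d\lambda.
\]
By Assumption \ref{as: reg}, this function of $x$ is bounded by $c\,\E|\xi-\eta|$ and has Lipschitz constant at most $c\,\E|\xi-\eta|$. The latter bounds its derivative, which is $\partial_xb(x,\mu)-\partial_xb(x,\nu)$. It remains to take the infimum over couplings.
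\end{proof}

\subsection{Proof of Lemma \ref{l: emp}}
\begin{proof}
Let $F_N$ and $F$ be the distribution functions of $\bar\mu^N_t$ and $\bar\mu_t$, so that $W_1(\bar\mu^N_t,\bar\mu_t)=\int_\R|F_N-F|\,dx$. For each $x$, the difference $F_N(x)-F(x)$ is an average of $N$ i.i.d.\ centered variables, bounded by $1$ and with variance
\[
F(x)(1-F(x))\le\P(|\bar X^1_t|\ge|x|)\le c_q(1+|x|)^{-2q}.
\]
The last inequality follows from \eqref{eq: moments}. Consequently,
\[
\|F_N(x)-F(x)\|_{L^q}\le\frac{c_q}{\sqrt N}\big(F(x)(1-F(x))\big)^{1/q}\le\frac{c_q}{\sqrt N\,(1+|x|)^2}.
\]
For $q=2$, the only case needed in Theorem \ref{th: main}, the first step is the formula for the variance of an average. For $q>2$ it is the Marcinkiewicz--Zygmund inequality. Integrating in $x$ and applying Minkowski's inequality finishes the proof.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AHPP} C. Amorino, A. Heidari, V. Pilipauskait\.e and M. Podolskij. Parameter estimation of discretely observed interacting particle systems. \emph{Stochastic Process. Appl.} 163 (2023). arXiv:2208.11965.

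\bibitem{ANS} C. Amorino, I. Nourdin and R. Shevchenko. Fractional interacting particle system: drift parameter estimation via Malliavin calculus. arXiv:2502.06514 (2025).

\bibitem{APS} C. Amorino, A. Puel and R. Shevchenko. Parameter estimation for discretely observed rough fractional interacting particle systems. arXiv:2611.24287 (2026).

\bibitem{BL} S. Bobkov and M. Ledoux. One-dimensional empirical measures, order statistics, and Kantorovich transport distances. \emph{Mem. Amer. Math. Soc.} 261 (2019), no.~1259.

\bibitem{Bon} T. Bonis. Stein's method for normal approximation in Wasserstein distances with application to the multivariate central limit theorem. \emph{Probab. Theory Related Fields} 178 (2020). arXiv:1905.13615.

\bibitem{CD} R. Carmona and F. Delarue. \emph{Probabilistic Theory of Mean Field Games with Applications I}. Springer, 2018.

\bibitem{CDFM} M. Coghi, J.-D. Deuschel, P. K. Friz and M. Maurelli. Pathwise McKean--Vlasov theory with additive noise. \emph{Ann. Appl. Probab.} 30 (2020), 2355--2392.

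\bibitem{dBGM} E. del Barrio, E. Gin\'e and C. Matr\'an. Central limit theorems for the Wasserstein distance between the empirical and the true distributions. \emph{Ann. Probab.} 27 (1999), 1009--1071.

\bibitem{dRW} G. dos Reis and Z. Wilde. Malliavin differentiability of McKean--Vlasov SDEs with locally Lipschitz coefficients. arXiv:2310.13400 (2023).

\bibitem{FG} N. Fournier and A. Guillin. On the rate of convergence in Wasserstein distance of the empirical measure. \emph{Probab. Theory Related Fields} 162 (2015), 707--738.

\bibitem{HN} Y. Hu and D. Nualart. Parameter estimation for fractional Ornstein--Uhlenbeck processes. \emph{Statist. Probab. Lett.} 80 (2010), 1030--1038.

\bibitem{Kas} R. A. Kasonga. Maximum likelihood theory for large interacting systems. \emph{SIAM J. Appl. Math.} 50 (1990), 865--875.

\bibitem{Mar} N. Marie. On a computable Skorokhod's integral based estimator of the drift parameter in fractional SDE. arXiv:2301.05341 (2023).

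\bibitem{Nua} D. Nualart. \emph{The Malliavin Calculus and Related Topics}, 2nd edition. Springer, 2006.

\bibitem{Szn} A.-S. Sznitman. Topics in propagation of chaos. In \emph{\'Ecole d'\'Et\'e de Probabilit\'es de Saint-Flour XIX}, Lecture Notes in Math. 1464, Springer, 1991, 165--251.

\bibitem{Zhao} X.-Y. Zhao. Propagation of chaos for derivatives of McKean--Vlasov stochastic differential equations and applications. arXiv:2601.20350 (2026).

\end{thebibliography}

\end{document}
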